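\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\def\pf{{\bf Proof }}

\begin{document}
\title{A smooth planar scatterer with uncountably many non-scattering energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a real, smooth, compactly supported potential in $\mathbb R^2$. An energy $\lambda>0$ is non-scattering if the far field operator of $V$ at $\lambda$ is not injective. We prove that the set of such energies can contain a Cantor set. The potential can be arbitrarily small and of the form $U(r)+W(r)\cos\theta$. The same is true for the contrast of an acoustic medium.
\end{abstract}

\section{Introduction}

Let $V\in C_c^\infty(\mathbb R^2)$ be real. Consider the equation
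\begin{equation}\label{E:main}
(\Delta+\lambda+\kappa V)\psi=0,\qquad \lambda=k^2>0,
\end{equation}
where either $\kappa=1$ (the Schr\"odinger equation with the potential $-V$) or $\kappa=\lambda$ (the acoustic equation with the refractive index $1+V$). The energy $\lambda$ is called {\it non-scattering} if (\ref{E:main}) has a solution which coincides, outside a compact set, with a Herglotz wave
$$u(x)=\int_{S^1}e^{ikx\cdot\omega}g(\omega)\,d\omega,\qquad 0\ne g\in L^2(S^1).$$
Equivalently, $g$ is in the kernel of the far field operator, and the scattering matrix has the eigenvalue 1. These energies are exceptional for the reconstruction methods that require a far field operator with dense range \cite{CK}. Thus one wants to know how many of them there can be.

Radial scatterers can have infinitely many \cite{CM}. In the radial case the non-scattering energies are the zeros of a sequence of analytic functions, one for each angular mode. For general $V$, every non-scattering energy is an interior transmission eigenvalue. Such eigenvalues form a discrete set under suitable positivity conditions on $V$ (Colton, Kirsch and P\"aiv\"arinta \cite{CKP}), and Sylvester \cite{Sy} showed that strict positivity near the boundary suffices. Vesalainen \cite{Ve} proved discreteness of non-scattering energies for certain non-compactly supported potentials. Finiteness theorems in the plane are due to Vogelius and Xiao \cite{VX}. For scatterers with corners or other boundary singularities, see \cite{BPS}, \cite{CV}, \cite{SS}.

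These results leave aside smooth sign-changing scatterers. One might expect that the non-scattering energies are always at most countable, because the far field operator is analytic in $k$. However, this operator is compact, so the analytic Fredholm theorem does not apply.

In this article we show that countability fails in the plane. We know of no earlier planar example with uncountably many non-scattering energies. Our method gives no lower bound for the size of the Cantor set, and we do not decide whether, in the plane, the non-scattering energies can have positive measure.

\section{Main results}

We use polar coordinates $(r,\theta)$ and fix one of the two choices of $\kappa$.

\begin{theorem}\label{T:main}
There exist a real function
\begin{equation}\label{E:form}
V=U(r)+W(r)\cos\theta\in C^\infty(\mathbb R^2),
\end{equation}
supported in the closed unit disc, and a Cantor set $\mathcal C\subset(0,\infty)$, such that every $\lambda\in\mathcal C$ is a non-scattering energy for $V$. One can take $V$ arbitrarily small in $C^\infty$ and $\mathcal C$ in an arbitrary neighborhood of $1$.
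\end{theorem}

\begin{remark}
A dilation replaces $1$ by any prescribed positive energy.
\end{remark}

Put $\Theta_0=(2\pi)^{-1/2}$, $\Theta_l=\pi^{-1/2}\cos l\theta$ for $l\ge1$, and
$$e_l(r)=l!\,(2/k)^lJ_l(kr).$$
Denote by $X$ the Banach space of sequences $a=(a_l)_{l\ge0}$ with the norm
$$\|a\|=\sum_l (l!)^{5/4}|a_l|.$$
For $a\in X$ the function
$$u[\lambda,a]=\sum_l a_le_l(r)\Theta_l(\theta)$$
is a Herglotz wave with the smooth density $(2\pi)^{-1}\sum a_l\,l!\,(2/ik)^l\Theta_l$.

A {\it configuration} consists of a smooth function $V$ of the form (\ref{E:form}) and finitely many pairs $(\lambda_j,a^j)\in(\frac12,\frac32)\times X$. We require that $V$ be supported in the open unit disc, $|V|<1/21$, the $\lambda_j$ be distinct, $a^j_0=1$, and that (\ref{E:main}) with $\lambda=\lambda_j$ have a solution equal to $u[\lambda_j,a^j]$ for $r\ge1$.

The core of the article is the following statement.

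\begin{theorem}\label{T:double}
There is a class of configurations, called admissible, with two properties.
\begin{enumerate}
\item There are admissible configurations with one pair, with $\lambda_1=1$, and with $V$ arbitrarily small in $C^\infty$.
\item Given an admissible configuration with $n$ pairs, there is one with $2n$ pairs such that the new $V$ is arbitrarily close to the old one in $C^\infty$, and each old pair has two new pairs arbitrarily close to it in $\mathbb R\times X$.
\end{enumerate}
\end{theorem}

\begin{proposition}
Theorem \ref{T:double} implies Theorem \ref{T:main}.
\end{proposition}
\pf
Apply the second property repeatedly. We get functions $V_n$ converging in $C^\infty$ to $V$, and $2^n$ pairs indexed by the binary words of length $n$. Let the pairs move by less than $2^{-n}$ at step $n$. Surround the energies of step $n$ by disjoint closed intervals of length less than $2^{-n}$, each inside the interval of its parent, and keep all descendants in their interiors. These intervals define a Cantor set $\mathcal C$.

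Along each infinite word the pairs $(\lambda_n,a^n)$ converge to a pair $(\lambda,a)$ with $a_0=1$, and each $\lambda\in\mathcal C$ arises in this way. There are functions $v_n\in H^2_0(\{r<1\})$ with
$$(\Delta+\lambda_n+\kappa V_n)v_n=-\kappa V_n\,u[\lambda_n,a^n].$$
Since $\lambda_n+\kappa V_n<2$ stays below the first Dirichlet eigenvalue of the disc, the $v_n$ are bounded in $H^2$. Let $v$ be a weak limit, extended by zero. Then $u[\lambda,a]+v$ solves (\ref{E:main}), so $\lambda$ is non-scattering.

\section{The approach}

The absence of scattering is a system of linear equations for $a$, one for each angular mode. We set $a_0=1$ and solve all the equations but one. What remains is a scalar equation $S(\lambda)=0$. This is the classical Schur complement, or Feshbach reduction \cite{Fe}.

A zero of $S$ of order 10 can be split into two zeros of order 5 by a small radial perturbation. To repeat the splitting, we have to raise the order of a zero while changing $V$ and $a$ very little. To this end we surround the scatterer by a weak radial shell, tuned to make one high mode $m$ resonant. Then $S$ acquires a pole next to its zero, and the identity
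$$\frac{z^{N+1}}{z-\eta}=z^N+\eta z^{N-1}+\dots+\eta^N+\frac{\eta^{N+1}}{z-\eta}$$
shows how a pole with a small residue supplies one more order of vanishing.

The special form (\ref{E:form}) is used twice. Since only neighboring modes interact, the coupling to the mode $m$ is $O((m!)^{-2})$, which keeps the incident waves in the Herglotz class. Since $W\ge0$, the terms of the Born series are positive, which lets us prove that this coupling is not zero.

\section{Preliminaries}

From now on $\lambda$ belongs to the complex disc $|\lambda-1|\le\frac12$. The power series of $J_l$ gives, for $r\le1$,
\begin{equation}\label{E:e}
|e_l(r)r^{-l}-1|<\tfrac12,\qquad e_l(r)=r^l\Big(1-\frac{\lambda r^2}{4l}+O(l^{-2})\Big).
\end{equation}
Let $U(r)$ be real, smooth, supported in $(\frac14,1)$, with $|U|<1/21$. Denote by $Z_l=z_l(r)\Theta_l$ the regular solution of $(\Delta+\lambda+\kappa U)Z_l=0$ with $z_l(1)=e_l(1)$. We have $z_l=e_l\omega_l$, where
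\begin{equation}\label{E:omega}
\omega_l(r)=1+\int_r^1\frac{1}{s\,e_l(s)^2}\int_0^s\kappa U(y)e_l(y)^2\omega_l(y)\,y\,dy\,ds .
\end{equation}
By (\ref{E:e}), the integral operator here has norm at most $1/(3l+3)$ on bounded functions. Hence
\begin{equation}\label{E:z}
|\omega_l-1|\le\frac1{2l+2},\qquad \tfrac14r^l\le|z_l(r)|\le3r^l,
\end{equation}
and $z_l>0$ on $(0,1]$ for real $\lambda$. Put
$$\Phi_l=\kappa\int_0^1Uz_le_l\,r\,dr .$$
Let $G$ be the inverse of $-(\Delta+\lambda+\kappa U)$ in the unit disc with the Dirichlet condition. In the mode $l$ it has the kernel, with respect to $s\,ds$,
\begin{equation}\label{E:green}
g_l(r,s)=z_l(r)z_l(s)\int_{\max(r,s)}^1\frac{dy}{y\,z_l(y)^2}.
\end{equation}

We call such a function $U$ a {\it profile of sign} $\sigma=\pm1$ if $r_1:=\max\operatorname{supp}U>\frac12$ and $\sigma U>0$ on some interval $(r_1-\delta,r_1)$. In this case set
$$P_l=\sigma\int_0^1Ur^{2l+1}dr .$$
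These integrals concentrate at $r_1$. Therefore $P_{l+1}/P_l\to r_1^2$ and, for large $l$,
\begin{equation}\label{E:P}
P_l\ge4^{-l},\qquad \Phi_l=\kappa\sigma P_l(1+o(1)).
\end{equation}
This is uniform in $\lambda$, and it remains true, with the same $P_l$, under small perturbations of $U$ supported in $(\frac14,\frac12]$.

All our nonlinear equations will be solved by the next lemma.

\begin{lemma}\label{L:brouwer}
Let $J$ be a $C^1$ map from a neighborhood of $p_0\in\mathbb R^d$ to $\mathbb R^d$, with $J(p_0)=0$ and $J'(p_0)$ invertible. If continuous maps $J^{(m)}$ converge to $J$ uniformly near $p_0$, then for large $m$ they have zeros $p_m\to p_0$.
\end{lemma}
\pf
Fix a sufficiently small closed ball centered at $p_0$. For large $m$ the map $p\mapsto p-J'(p_0)^{-1}J^{(m)}(p)$ sends it into itself, and Brouwer's theorem applies.

\section{Separation of variables. The function $S$}

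Let $0<\rho\le1/128$ and let $W\ge0$ be a smooth nonzero function supported in $[\rho/2,\rho]$. Both will be fixed in Section \ref{S:end}. Denote by $M$ the multiplication by $\kappa W\cos\theta$, and write $\langle f,g\rangle=\int fg\,dx$.

The solution $\psi=\sum\psi_l(r)\Theta_l$ of (\ref{E:main}) in the unit disc with the boundary values $u[\lambda,a]$ satisfies
$$\psi=\sum_la_lZ_l+GM\psi .$$
Differentiating (\ref{E:omega}) and (\ref{E:green}) at $r=1$, we find
\begin{equation}\label{E:row}
D_l(a):=e_l(1)\big(a_le_l'(1)-\psi_l'(1)\big)=\Phi_la_l+\langle M\psi,Z_l\rangle .
\end{equation}
If all $D_l(a)$ vanish, then $\psi$ and $u[\lambda,a]$ have the same Cauchy data on the circle, so the wave is not scattered.

Call a mode $l\ge1$ {\it regular} if $|\Phi_l|>\rho^l$. Let $B\ni0$ be a finite set of modes such that all $l\notin B$ are regular. Define, for $r,s\in[\rho/2,\rho]$,
$$\gamma_l(r,s)=g_l(r,s)\quad(l\in B),\qquad
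\gamma_l(r,s)=g_l(r,s)-\frac{z_l(r)z_l(s)}{\Phi_l}\quad(l\notin B),$$
and let $\Gamma$ act by the kernel $\gamma_l$ in the mode $l$. For $l\ge1$, (\ref{E:z}) gives
$$|g_l(r,s)|\le \frac Cl\Big(\frac{\min(r,s)}{\max(r,s)}\Big)^l,$$
and the subtracted term is at most $9\rho^l$. Hence $\int|\gamma_l(r,s)|\,s\,ds\le C(l+1)^{-2}$ for all $l$, with an absolute constant. We assume that $\sup W<1/21$ is so small that
\begin{equation}\label{E:small}
\sup_r\int|\gamma_l(r,s)\kappa W(s)|\,s\,ds\le\frac1{4(l+1)^2}.
\end{equation}

The equations $D_l=0$, $l\notin B$, say that $a_l=-\langle M\psi,Z_l\rangle/\Phi_l$. Substituting this, we obtain $\psi=\sum_{b\in B}a_b(1-\Gamma M)^{-1}Z_b$ on the annulus $\rho/2\le r\le\rho$. Introduce the symmetric matrix
$$E_{ll'}=\sum_{n\ge0}\langle M(\Gamma M)^nZ_{l'},Z_l\rangle .$$
Then the equations $D_l=0$, $l\notin B$, are solved by
\begin{equation}\label{E:tail}
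a_l=-\Phi_l^{-1}\sum_{b\in B}E_{lb}a_b,
\end{equation}
and for such $a$ we have
\begin{equation}\label{E:finite}
D_b(a)=\Phi_ba_b+\sum_{b'\in B}E_{bb'}a_{b'},\qquad b\in B .
\end{equation}

\begin{lemma}\label{L:paths}
For $l\ge l'$ we have, with an absolute constant $C$,
\begin{equation}\label{E:decay}
|E_{ll'}|\le C\rho^{l+l'}\Big(\frac{(l'+1)!}{l!}\Big)^2 .
\end{equation}
If $\lambda$ is real, then all $E_{ll'}$ are positive, and with $K=32\rho^{-2}$,
\begin{equation}\label{E:cut}
E_{mb'}\le K^bE_{mb}E_{bb'}\qquad\mbox{for } b'<b<m,\ b\in B .
\end{equation}
\end{lemma}
\pf
The multiplication by $\cos\theta$ connects only neighboring modes, with the coefficients $1/2$ or $1/\sqrt2$. So $E_{ll'}$ is a sum over the nearest-neighbor paths from $l'$ to $l$, and each interior vertex $j$ of a path contributes the kernel $\gamma_j$. There are at most $2^n$ paths of length $n$, and each of them visits all $j$ with $l'<j<l$. Thus (\ref{E:z}) and (\ref{E:small}) give the convergence of the series and (\ref{E:decay}).

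Let $\lambda$ be real and $l\ge1$. For $r,s\in[\rho/2,\rho]$ the integral in (\ref{E:green}) lies between $\frac1{16}(2\rho)^{-2l}$ and $K^l$. For a regular mode, $|\Phi_l|^{-1}<\rho^{-l}\le\frac1{32}(2\rho)^{-2l}$. Hence $\gamma_l\ge g_l/2>0$, and every path gives a positive term. To get (\ref{E:cut}), cut a path from $b'$ to $m$ at its first visit to $b$ and use $\gamma_b(r,s)\le K^bz_b(r)z_b(s)$.

\medskip
By (\ref{E:decay}), the sequence (\ref{E:tail}) is $O((l!)^{-2})$ and belongs to $X$. Suppose that the matrix of (\ref{E:finite}), restricted to $B\setminus\{0\}$, is invertible. Then there is a unique $a=a(\lambda)$ with $a_0=1$ and $D_l(a)=0$ for all $l\ge1$. We put
$$S(\lambda)=D_0(a(\lambda)).$$

In the next definition $\delta_0>0$ is an absolute constant, chosen in Lemma \ref{L:control}.

\begin{definition}\label{D:node}
A node of a profile $U$ is a point $\lambda_0\in(\frac12,\frac32)$ together with a finite set $B\ni0$ such that, at $\lambda=\lambda_0$:
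\begin{itemize}
\item[(a)] all modes $l\notin B$ are regular;
\item[(b)] the matrix of (\ref{E:finite}), restricted to $B\setminus\{0\}$, is invertible;
\item[(c)] $\|a-(1,0,0,\dots)\|<\delta_0$;
\item[(d)] $|a_b|>2K^b\sum_{b'\in B,\,b'<b}E_{bb'}|a_{b'}|$, where $b=\max B$;
\item[(e)] $S$ vanishes to order at least $5$.
\end{itemize}
The order of this zero, possibly infinite, is called the order of the node.
\end{definition}

By (\ref{E:P}) and (\ref{E:decay}), conditions (a)--(c) persist when $\lambda$ varies in a small complex disc and $U$ is replaced by
$$U_p=U+\sum_{s=1}^dp_s\chi_s,\qquad \chi_s\in C_c^\infty(\tfrac14,\tfrac12),$$
with small $p\in\mathbb R^d$. The same holds for (d) and real $\lambda$. The functions $S$ and $a\in X$ are analytic in $(\lambda,p)$, and real for real $\lambda$.

\section{Control of the Taylor coefficients of $S$}

Let $\lambda_1,\dots,\lambda_n$ be distinct nodes of $U$, each with its own set $B$ and function $S$. Fix integers $N_j\ge5$ not exceeding their orders, and put $d=\sum N_j$. Let $J(p)\in\mathbb R^d$ consist of the first $N_j$ Taylor coefficients of $S$ at $\lambda_j$, $j=1,\dots,n$, for the profile $U_p$. Thus $J(0)=0$.

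\begin{lemma}\label{L:control}
The functions $\chi_1,\dots,\chi_d$ can be chosen so that $J'(0)$ is invertible.
\end{lemma}
\pf
Let $\psi$ and $\widetilde\psi$ be the solutions corresponding to $a(\lambda)$ for two profiles $U$ and $\widetilde U$. In every mode $l\ge1$ their Cauchy data at $r=1$ are multiples of those of $e_l$. So Green's formula gives
$$\widetilde S-S=\kappa\int(\widetilde U-U)\psi\widetilde\psi\,dx .$$
Hence the derivative of $S$ in a radial direction $\chi$ is $\kappa\int\chi F\,r\,dr$, where $F(r,\lambda)=\sum_l\psi_l(r)^2$. It suffices to prove that the functions
\begin{equation}\label{E:list}
\partial_\lambda^sF(r,\lambda_j),\qquad 0\le s<N_j,\quad 1\le j\le n,
\end{equation}
are linearly independent on an interval $(\frac14,\frac14+\delta)$ where $U=0$.

On this interval $\psi_l=\alpha_lJ_l(kr)+\beta_lY_l(kr)$. For $l\ge1$, Gronwall's inequality on $[\frac14,1]$ gives $|\psi_l(\frac14)|+|\psi_l'(\frac14)|\le C^l|a_l|$. Taking Wronskians, we obtain
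\begin{equation}\label{E:ab}
|\alpha_l|\le C^l\,l!\,|a_l|,\qquad|\beta_l|\le C^l|a_l|/l!,
\end{equation}
with absolute constants. At a node, $\psi_0$ has the Cauchy data of $e_0$, so $\alpha_0^2+\beta_0^2$ is bounded below by an absolute constant. Therefore, if $\delta_0$ in (c) is small enough, then
$$T_j:=\sum_l(-1)^l(\alpha_l-i\beta_l)^2\big|_{\lambda=\lambda_j}\ne0 .$$
This fixes $\delta_0$.

Since $a_l=O((l!)^{-2})$ uniformly near $\lambda_j$, the series $\sum(\alpha_lJ_l+\beta_lY_l)^2$ continues $F$ analytically to all $r>0$. The recurrence relations for Bessel functions and the bound $|J_l|\le1$ give, for $y\ge1$,
$$|J_l^{(s)}(y)|\le C_s^{l+1}y^{-1/2},\qquad |Y_l^{(s)}(y)|\le C_s^{l+1}\,l!\,y^{-1/2}.$$
So we may insert the asymptotics of Bessel functions term by term. With $k_j=\sqrt{\lambda_j}$, we get, as $r\to\infty$,
\begin{equation}\label{E:asym}
r^{1-s}\partial_\lambda^sF(r,\lambda_j)=\frac{\operatorname{Re}\big(i^{s-1}T_je^{2ik_jr}\big)}{\pi k_j^{s+1}}+\mathrm{const}+o(1).
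\end{equation}
Suppose there is a nontrivial linear relation among the functions (\ref{E:list}). Take the largest $s$ occurring in it and multiply by $r^{1-s}$. Since the $k_j$ are distinct and $T_j\ne0$, we obtain a nonzero trigonometric sum tending to zero. This is impossible, and the lemma follows.

\section{Adding a shell}\label{S:shell}

We keep the notation of the previous section. Let $U$ have sign $\sigma$. Choose disjoint closed discs $\mathcal D_j$ of a small radius $\delta_1$, centered at the nodes. For small $p$, conditions (a)--(c) hold in these discs and (d) holds at their real points.

Take $r_1<r'<r_2<1$ and a smooth function $\chi$, positive on $(r',r_2)$ and zero elsewhere. For small $t>0$,
$$U_{p,t}=U_p-\sigma t\chi$$
is a profile of sign $-\sigma$. Put
$$t_l=P_l\Big/\int\chi\, r^{2l+1}dr,\qquad h=\frac{r_2^2-r_1^2}2 .$$
Then $t_{l+1}/t_l\to(r_1/r_2)^2<1$. By (\ref{E:e}) and (\ref{E:z}), for the profile $U_{p,t}$ we have
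\begin{equation}\label{E:cross}
\Phi_l=\kappa\sigma P_l\Big(1+o(1)-\frac t{t_l}(1+o(1))\Big),\qquad l\to\infty,
\end{equation}
uniformly in $\lambda$ and in small $p,t$. We will let $t$ depend on a large integer $m$ in one of two ways:
$$\mbox{(I)}\quad t=\sqrt{t_mt_{m+1}};\qquad\qquad
\mbox{(II)}\quad t=t_m\Big(1+\frac{h\mu}m\Big),\quad|\mu-\lambda_1|\le\frac{\delta_1}2,\ \mu\in\mathbb R .$$

\begin{lemma}\label{L:shell}
Let $m$ be large. In case (I), condition (a) holds for $U_{p,t}$ in all the discs $\mathcal D_j$. In case (II) the same is true, except for the mode $m$ in the disc $\mathcal D_1$. For this mode, uniformly in $\lambda,p,\mu$,
\begin{equation}\label{E:res}
\Phi_m=\kappa\sigma_m(\lambda-\mu+o(1)),\qquad\sigma_m:=\sigma hP_m/m,\qquad5^{-m}\le|\sigma_m|\le1 .
\end{equation}
\end{lemma}
\pf
Take $l_0$ large. For $l\ge l_0$, excluding $l=m$ in case (II), the ratio $t/t_l$ stays away from 1. So (\ref{E:cross}) gives $|\Phi_l|\ge cP_l>\rho^l$. The modes $l<l_0$ outside $B$ remain regular because $t\to0$.

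Consider the mode $m$ in case (II), and fix a small $\delta>0$. Since $t$ is exponentially small in $m$, formula (\ref{E:omega}) gives
$$\omega_m(r)=1+O(\delta/m)+O(m^{-2})\qquad\mbox{for } r\ge r_1-\delta .$$
Up to exponentially small relative errors, the integrals of $U_pz_me_mr$ and $\chi z_me_mr$ come from $[r_1-\delta,r_1]$ and $[r_2-\delta,r_2]$. Since $\delta$ is arbitrary, (\ref{E:e}) yields
$$\Phi_m=\kappa\sigma P_m\Big(1-\frac{\lambda r_1^2}{2m}-\Big(1+\frac{h\mu}m\Big)\Big(1-\frac{\lambda r_2^2}{2m}\Big)+o(1/m)\Big).$$
This is (\ref{E:res}). In the discs $\mathcal D_j$, $j\ne1$, we have $|\lambda-\mu|\ge\delta_1/2$, so the mode $m$ is regular there.

\medskip
For each fixed $l$, the quantities $z_l,\gamma_l,\Phi_l$ converge, as $m\to\infty$, to their values at $t=0$. The bounds in the proof of Lemma \ref{L:paths} do not depend on $m$. By dominated convergence, in each disc where (a) holds, the entries $E_{ll'}$, the vector $a\in X$ and the function $S$ converge to their values at $t=0$, uniformly in all the parameters. In particular, (b)--(d) persist there.

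\begin{lemma}\label{L:flip}
There is a profile of sign $-\sigma$, arbitrarily close to $U$ in $C^\infty$, for which every $\lambda_j$ is a node of order at least $N_j$. The functions $S$ and $a$ change arbitrarily little in the discs $\mathcal D_j$.
\end{lemma}
\pf
In case (I) the Taylor coefficients of $S$ for $U_{p,t}$ converge uniformly to $J(p)$. Apply Lemmas \ref{L:control} and \ref{L:brouwer}.

\section{Raising the order of a node}

\begin{proposition}\label{P:raise}
Suppose that the node $\lambda_1$ has the finite order $N=N_1$. There is a profile, arbitrarily close to $U$ in $C^\infty$, for which $\lambda_1$ is a node of order at least $N+1$ and the other $\lambda_j$ are nodes of order at least $N_j$. The vectors $a(\lambda_j)$ change arbitrarily little in $X$.
\end{proposition}
\pf
Let $c\ne0$ be the $N$-th Taylor coefficient of $S$ at $\lambda_1$. By Lemma \ref{L:flip}, we may assume that $\sigma c<0$. Consider $U_{p,t}$ in case (II). Let $B$ be the set attached to $\lambda_1$. In the disc $\mathcal D_1$ we use instead the set $B\cup\{m\}$, and $E$ is defined accordingly. The constants below do not depend on $m$.

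\medskip
{\it Step 1. The pole.} Let $a^\flat$ and $a^*$ be the solutions of the equations $D_l=0$, $l\ne0,m$, normalized by
$$a^\flat_0=1,\quad a^\flat_m=0,\qquad\qquad a^*_0=0,\quad a^*_m=1 .$$
As in Section \ref{S:shell}, they exist for large $m$, and $a^\flat$ and $S^\flat:=D_0(a^\flat)$ converge uniformly to the vector $a$ and the function $S$ of the profile $U_p$. Put
$$q=D_m(a^\flat)=\sum_{b'\in B}E_{mb'}a^\flat_{b'},\qquad\varphi=D_m(a^*).$$
The symmetry of (\ref{E:finite}) gives $D_0(a^*)=q$. From (\ref{E:tail}) and (\ref{E:decay}) we get
\begin{equation}\label{E:q}
|q|\le C(m!)^{-2},\qquad\varphi=\Phi_m+O(\rho^{2m}),\qquad\|a^*\|\le C((m+1)!)^{5/4}.
\end{equation}
Wherever $\varphi\ne0$, condition (b) holds for $B\cup\{m\}$, and the new $a$ and $S$ are
\begin{equation}\label{E:new}
a=a^\flat-\frac q\varphi\,a^*,\qquad S=S^\flat-\frac{q^2}\varphi .
\end{equation}

By (\ref{E:res}) and Rouch\'e's theorem, $\varphi$ has exactly one zero $\zeta=\mu+o(1)$ in $\mathcal D_1$. It is real and continuous in $(p,\mu)$. By the maximum principle,
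\begin{equation}\label{E:phi}
\varphi(\lambda)=\kappa\sigma_m(\lambda-\zeta)(1+o(1))\qquad\mbox{in }\mathcal D_1 .
\end{equation}
Hence
$$S=S^\sharp-\frac R{\lambda-\zeta},\qquad R=\frac{q(\zeta)^2}{\varphi'(\zeta)},$$
where $S^\sharp$ is holomorphic in $\mathcal D_1$. Estimating on $\partial\mathcal D_1$, we see that $R$ and $S^\sharp-S^\flat$ are $O(5^m(m!)^{-4})$.

\medskip
{\it Step 2. The residue is not zero.} Let $\lambda\in\mathcal D_1$ be real and $b=\max B$. For large $m$ the vector $a^\flat$ satisfies inequality (d) for the set $B$. By (\ref{E:cut}),
\begin{equation}\label{E:dom}
\sum_{b'\in B,\,b'<b}E_{mb'}|a^\flat_{b'}|\le\tfrac12E_{mb}|a^\flat_b|,\qquad\mbox{so}\qquad|q|\ge\tfrac12E_{mb}|a^\flat_b|>0 .
\end{equation}
Thus $R\ne0$, and $R$ has sign $\sigma$.

\medskip
{\it Step 3. The choice of $p$ and $\mu$.} Let $c_s$ be the Taylor coefficients of $S^\sharp$ at $\lambda_1$. For small $p$ and large $m$ the coefficient $c_N$ is close to $c$. So
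$$\eta:=(-R/c_N)^{1/(N+1)}>0$$
is well defined, continuous in $(p,\mu)$, and tends to zero uniformly. Consider the system
$$\zeta-\lambda_1-\eta=0,\qquad c_s-c_N\eta^{N-s}=0\quad(0\le s<N),$$
together with the vanishing of the first $N_j$ Taylor coefficients of $S$ at each $\lambda_j$, $j\ne1$. The left-hand sides converge uniformly to $(\mu-\lambda_1,J(p))$. By Lemmas \ref{L:control} and \ref{L:brouwer}, the system has solutions $(p,\mu)\to(0,\lambda_1)$. Fix them.

For $0\le s\le N$, the $s$-th Taylor coefficient of $S$ at $\lambda_1$ is now
$$c_s+R\eta^{-s-1}=c_s-c_N\eta^{N-s}=0 .$$
Thus $S$ vanishes at $\lambda_1$ to order at least $N+1$. Also $\varphi(\lambda_1)\ne0$, because $\eta\ne0$.

\medskip
{\it Step 4. The change of the incident wave.} Put $\xi=q(\lambda_1)/\varphi(\lambda_1)$. By (\ref{E:q}), (\ref{E:phi}) and the definition of $\eta$,
$$|\varphi(\lambda_1)|\asymp|\sigma_m|\eta,\qquad q(\zeta)^2\asymp|\sigma_m|\eta^{N+1},\qquad\eta^{N+1}\le C5^m(m!)^{-4}.$$
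Cauchy's estimate gives $|q(\lambda_1)-q(\zeta)|\le C\eta(m!)^{-2}$. Therefore
$$|\xi|\le C5^m\big(\eta^{(N-1)/2}+(m!)^{-2}\big)\le C9^m(m!)^{-4/3}.$$
Here we used that $(N-1)/(2N+2)\ge1/3$ for $N\ge5$. Since $4/3>5/4$, (\ref{E:q}) implies $\|\xi a^*\|\to0$. By (\ref{E:new}), the new vector $a(\lambda_1)$ converges in $X$ to the old one. In particular, (c) holds.It remains to verify (d) for the set $B\cup\{m\}$. For large $m$ the first inequality in (\ref{E:dom}) holds also for $a$, and $|a_b|\le\frac43|a^\flat_b|$. So, at $\lambda_1$,
$$\sum_{b'\in B}E_{mb'}|a_{b'}|\le2E_{mb}|a_b^\flat|\le4|q| .$$
On the other hand, $|a_m|=|\xi|\ge|q|/(C\eta)$. Since $K^m\eta\to0$, condition (d) follows, and the proposition is proved.

\section{The first node. End of the proofs of Theorems \ref{T:double} and \ref{T:main}}\label{S:end}

Call a configuration {\it admissible} if $V=U+W\cos\theta$, where $U$ is a profile and $W$ is as in Section 5, all $\lambda_j$ are nodes, and $a^j=a(\lambda_j)$.

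\medskip
{\it The first property.} We begin with a radial scatterer. By (\ref{E:asym}) applied to $F=e_0^2$, the five functions $\partial_\lambda^s(e_0^2)|_{\lambda=1}$, $0\le s\le4$, are linearly independent on every interval. No $e_l^2|_{\lambda=1}$ with $l\ge1$ is a combination of them. Indeed, the terms with $s\ge1$ are excluded by the growth at infinity, and $J_l^2$ is not a multiple of $J_0^2$.

Let $\chi_0$ be smooth, positive on $(\frac23,\frac34)$ and zero elsewhere. Consider the smooth functions $f$ supported in $[\frac13,\frac12]$ for which, at $\lambda=1$,
$$\int(\chi_0+f)\,\partial_\lambda^s(e_0^2)\,r\,dr=0,\qquad0\le s\le4 .$$
They form a nonempty closed affine subspace of a Fr\'echet space. By Baire's theorem, it contains an $f$ with
$$\int(\chi_0+f)\,e_l^2\,r\,dr\ne0\qquad\mbox{for all } l\ge1 .$$
Choose $\chi_1,\dots,\chi_5\in C_c^\infty(\frac13,\frac12)$ dual to the above five functions, and put
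$$U=\varepsilon\Big(\chi_0+f+\sum_sp_s\chi_s\Big).$$
As $\varepsilon\to0$, the function $\varepsilon^{-1}\Phi_l$ converges uniformly to $\kappa\int(\chi_0+f+\sum p_s\chi_s)e_l^2\,r\,dr$. Lemma \ref{L:brouwer} gives arbitrarily small $\varepsilon>0$ and $p$ such that $\Phi_0$ vanishes at $\lambda=1$ to order at least 5.

For small $\varepsilon$ and $p$, all $\Phi_l(1)$ with $l\ge1$ are nonzero. For large $l$ this follows from (\ref{E:P}), whose relative error is uniform in $\varepsilon$, and for the remaining $l$ from the choice of $f$. Thus $|\Phi_l(1)|\ge c\,4^{-l}$ with some $c>0$. Fix $\rho\le1/128$ so small that all modes $l\ge1$ are regular, and take $B=\{0\}$.

For $W=0$ we have $S=\Phi_0$ and $a=(1,0,0,\dots)$, and the proof of Lemma \ref{L:control} applies without change. Now take $W=\tau W_1$, where $W_1\ge0$ is smooth, nonzero and supported in $[\rho/2,\rho]$. As $\tau\to0$, the functions $S$ and $a$ converge uniformly to their values for $W=0$. By Lemma \ref{L:brouwer}, for a small $\tau>0$ and a small perturbation of $U$, the point $\lambda=1$ is a node. Condition (d) is trivial here. From now on $W$ is not changed.

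\medskip
{\it The second property.} It suffices to split one node, say $\lambda_1$. Applying Proposition \ref{P:raise} at most five times, we make its order at least 10. Use Lemma \ref{L:control} with $N_1=10$ and $N_j=5$ for $j\ne1$.

In $J(p)$, replace the ten Taylor coefficients at $\lambda_1$ by the successive divided differences of $S$ at the ten points
$$\lambda_1,\dots,\lambda_1,\quad\lambda_1+\tfrac1m,\dots,\lambda_1+\tfrac1m,$$
where each of the two points is taken five times. The resulting maps converge uniformly to $J$. By Lemma \ref{L:brouwer}, they have zeros $p_m\to0$.

For the profile $U_{p_m}$, the function $S$ vanishes to order at least 5 at both $\lambda_1$ and $\lambda_1+\frac1m$. Conditions (a)--(d) persist, so both points are nodes, and so are the other $\lambda_j$. The corresponding vectors $a$ converge in $X$ to the old ones.

This proves Theorem \ref{T:double} and, with it, Theorem \ref{T:main}.

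\end{document}
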